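\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\erm}{\hat f^{\mathrm{ERM}}}

\title{Linear aggregation without empirical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Lecu\'e and Mendelson: if the span of a dictionary of $M$ functions satisfies a small-ball condition, then empirical risk minimization based on $N$ observations has an excess risk of the order of $M/N$. In place of VC theory, chaining and concentration, we use a one-step recursion for a Gaussian integral.

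The argument also lowers the required sample size from $400^2M/\beta_0^2$ to $56M/\beta_0$, where $\beta_0$ is the small-ball probability. The latter is optimal up to an absolute constant.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a random point with law $\mu$ in a measurable space $\mathcal X$, and let $Y$ be a square-integrable real random variable. Given a \emph{dictionary} $F=\{f_1,\ldots,f_M\}\subset L_2(\mu)$, denote by $f^*$ a minimizer in $\spn(F)$ of the risk $R(f)=\E(Y-f(X))^2$, and call $\zeta=Y-f^*(X)$ the noise.

In \emph{linear aggregation}, one uses $N$ independent copies $(X_i,Y_i)_{i=1}^N$ of $(X,Y)$ to produce a function whose risk is close to $R(f^*)$. The minimax rate for this problem is $M/N$ (see \cite{Nem,Tsy}). The most natural candidate for attaining it is empirical risk minimization (ERM), which returns any
\[
\erm\in\operatorname*{argmin}_{f\in\spn(F)}\ \frac1N\sum_{i=1}^N\bigl(Y_i-f(X_i)\bigr)^2 .
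\]

Audibert and Catoni \cite{AC} analyzed ERM when the $L_\infty$ and $L_2$ norms are equivalent on $\spn(F)$. Lecu\'e and Mendelson \cite{LM} showed that much less is needed. It is enough to have a \emph{small-ball condition}: for some $\kappa_0>0$ and $0<\beta_0\le1$,
\begin{equation}\label{eq:sb}
P\bigl(|f(X)|\ge\kappa_0\|f\|_{L_2}\bigr)\ge\beta_0\qquad\text{for all } f\in\spn(F).
\end{equation}
Their main result is our benchmark.

\begin{MainTheorem}[\cite{LM}]\label{thm:A}
Suppose that \eqref{eq:sb} holds and that $N\ge400^2M/\beta_0^2$. Suppose also that either $\zeta$ is independent of $X$ with $\E\zeta^2\le\sigma^2$, or $|\zeta|\le\sigma$ almost surely. If $x>0$, then
\begin{equation}\label{eq:oracle}
\|\erm-f^*\|_{L_2}^2=R(\erm)-R(f^*)\le\Bigl(\frac{16}{\beta_0\kappa_0^2}\Bigr)^2\frac{\sigma^2Mx}{N}
\end{equation}
with probability at least $1-\exp(-\beta_0^2N/4)-1/x$.
\end{MainTheorem}

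The difficulty in Theorem~\ref{thm:A} is to bound the smallest eigenvalue of the Gram matrix from below, with a sample size that does not depend on $\kappa_0$. In \cite{LM} this is done by a uniform law of large numbers for the sets $\{|f|\ge\kappa_0\|f\|_{L_2}\}$. That step rests on the VC dimension of half-spaces, the entropy bound for VC classes, Dudley's integral and the bounded differences inequality.

There are other routes to such an eigenvalue bound, but they do not give Theorem~\ref{thm:A} as stated. Koltchinskii and Mendelson \cite{KM} use symmetrization, contraction and bounded differences, and Yaskov \cite{Yas} refines the barrier method of Srivastava and Vershynin \cite{SV}. Under \eqref{eq:sb} alone, their bounds call for the order of $M/(\kappa_0\beta_0)^2$ observations. The PAC-Bayesian argument of Oliveira \cite{Oli} and the comparison theorem of Tropp \cite{Tro} require fourth moments, while Mourtada \cite{Mou} assumes a small-ball estimate at every scale.

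The purpose of this note is to prove the following statement using only linear algebra, Fubini's theorem and Markov's inequality.

\begin{MainTheorem}\label{thm:B}
Suppose that \eqref{eq:sb} holds, that $N\ge56M/\beta_0$ and that
\begin{equation}\label{eq:noise}
\E\,\zeta^2f^2(X)\le\sigma^2\|f\|_{L_2}^2\qquad\text{for all } f\in\spn(F).
\end{equation}
If $x>0$, then with probability at least $1-\exp(-\beta_0N/4)-1/x$, every empirical minimizer satisfies \eqref{eq:oracle}.
\end{MainTheorem}

Each of the two noise assumptions in Theorem~\ref{thm:A} implies \eqref{eq:noise}, and $\beta_0^2\le\beta_0$. Hence Theorem~\ref{thm:B} contains Theorem~\ref{thm:A}, numerical constants included. It also covers the fourth-moment variant in \cite[Theorem~1.3]{LM}.

\begin{Corollary}\label{cor:L4}
Suppose that $\|f\|_{L_4}\le\theta_0\|f\|_{L_2}$ on $\spn(F)$ for some $\theta_0\ge1$, that $\E\zeta^4\le\sigma^4$ and that $N\ge112\,\theta_0^4M$. If $x>0$, then with probability at least $1-\exp(-N/(8\theta_0^4))-1/x$,
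\[
R(\erm)-R(f^*)\le2^{14}\theta_0^{10}\,\frac{\sigma^2Mx}{N}.
\]
\end{Corollary}

The idea of the proof is to follow the Gaussian measure whose inverse covariance is, up to a factor $2$, the regularized Gram matrix of the first $n$ observations. A small eigenvalue forces this measure to have some mass outside the unit ball. On the other hand, once $n\ge8M/\beta_0$, each new observation shrinks the expected mass there by a factor $1-\beta_0/2$. The only thing to control is the change in the normalizing constant. That change is given by a leverage score, which by exchangeability is at most $M/n$ on average.

The ingredients have precedents. Following a potential along rank-one updates is the strategy of \cite{SV,Yas}. Integrating an exponential moment against a Gaussian measure is the method of mixtures (see, e.g., \cite{dlPKL}), and it also underlies \cite{AC,Oli}. Averaging leverage scores over an exchangeable sample is a known device in regression \cite{FW,Mou}, and the determinant identity we use is the basis of volume sampling \cite{DW}. The treatment of the noise is the second-moment computation of \cite{LM}, without the symmetrization. What appears to be new is the recursion \eqref{eq:rec} and its use for the smallest eigenvalue.

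Finally, the dependence on $\beta_0$ is of some interest, because $\beta_0$ decays with $M$ for many classical dictionaries \cite{Sau}. The next observation shows that the sample size and the exponent in Theorem~\ref{thm:B} are both of the right order.

\begin{Proposition}\label{prop:sharp}
Let $M\ge1$ and $0<\beta_0\le1/4$. There are a couple $(X,Y)$ and a dictionary of $M$ functions, satisfying \eqref{eq:sb} with $\kappa_0=1/2$ and \eqref{eq:noise} with $\sigma=1$, such that the following holds. The event that there are empirical minimizers of arbitrarily large risk has probability at least $\exp(-4\beta_0N)$ for every $N$, and at least $1/2$ when $N\le M/(4\beta_0)$.
\end{Proposition}

\medskip
\noindent\emph{Notation.} We write $\inr{\cdot,\cdot}$ and $\|\cdot\|_2$ for the Euclidean inner product and norm, $I$ for the identity matrix, and $\lambda_{\min}(A)$ for the smallest eigenvalue of a symmetric matrix $A$.

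\section{Proofs of Theorem~\ref{thm:B} and Corollary~\ref{cor:L4}}

The normal equations express the error of ERM as the inverse Gram matrix applied to a sum of independent, centered vectors. The sum is controlled by its variance, and the Gram matrix by the following lemma, which involves no moment assumption.

\begin{Lemma}\label{lem:main}
Let $0<\beta\le1$ and let $Z,Z_1,\ldots,Z_N$ be i.i.d.\ random vectors in $\R^d$, $d\ge1$, such that
\[
P\bigl(|\inr{Z,t}|\ge1\bigr)\ge\beta\qquad\text{whenever }\|t\|_2\ge1 .
\]
If $N\ge56d/\beta$, then with probability at least $1-\exp(-\beta N/4)$,
\[
\lambda:=\lambda_{\min}\Bigl(\sum_{i=1}^NZ_iZ_i^\top\Bigr)\ge\frac{\beta N}{16}.
\]
\end{Lemma}

\begin{proof}
For $0\le n\le N$, put $A_n=I+\sum_{i\le n}Z_iZ_i^\top$, let $\gamma_n$ be the Gaussian probability measure on $\R^d$ with density
\[
\pi^{-d/2}\sqrt{\det A_n}\;e^{-\inr{A_nt,t}},
\]
and set $p_n=\gamma_n\{t:\|t\|_2\ge1\}\in[0,1]$.

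Fix $n\ge1$ and let $h_i=\inr{A_n^{-1}Z_i,Z_i}$ for $i\le n$. We have $\sum_{i\le n}h_i=\operatorname{tr}(I-A_n^{-1})\le d$, and both $A_n$ and $p_n$ are symmetric functions of $Z_1,\ldots,Z_n$. Therefore
\begin{equation}\label{eq:exch}
\E\,h_np_n=\frac1n\sum_{i\le n}\E\,h_ip_n\le\frac dn\,\E p_n .
\end{equation}
Since $A_{n-1}=A_n-Z_nZ_n^\top$, we have $\det A_{n-1}=(1-h_n)\det A_n$, and in particular $0\le h_n<1$. Comparing the densities of $\gamma_n$ and $\gamma_{n-1}$,
\begin{equation}\label{eq:step}
(1-h_n)p_n\le\sqrt{1-h_n}\;p_n=\int_{\|t\|_2\ge1}e^{-\inr{Z_n,t}^2}\,d\gamma_{n-1}(t).
\end{equation}
The vector $Z_n$ is independent of $\gamma_{n-1}$, and for each fixed $t$ with $\|t\|_2\ge1$,
\[
\E e^{-\inr{Z_n,t}^2}\le1-(1-e^{-1})\beta\le1-5\beta/8 .
\]
Taking expectations in \eqref{eq:step} and using \eqref{eq:exch},
\begin{equation}\label{eq:rec}
\Bigl(1-\frac dn\Bigr)\E p_n\le\Bigl(1-\frac{5\beta}8\Bigr)\E p_{n-1}.
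\end{equation}
As $1-5\beta/8\le(1-\beta/8)(1-\beta/2)$, this gives $\E p_n\le(1-\beta/2)\E p_{n-1}$ for every $n\ge8d/\beta$. Iterating from the trivial bound $p_m\le1$ at $m=\lfloor8d/\beta\rfloor$,
\begin{equation}\label{eq:upper}
\E p_N\le(1-\beta/2)^{N-m}\le\exp(4d-\beta N/2).
\end{equation}

Now let $u$ be a unit eigenvector of $A_N$ for its smallest eigenvalue $a=1+\lambda$. Under $\gamma_N$, the variable $\sqrt a\,\inr{t,u}$ has density $\pi^{-1/2}e^{-s^2}$. Since $\|t\|_2\ge|\inr{t,u}|$ and $(\sqrt a+s)^2\le2a+2s^2$,
\[
p_N\ge\frac2{\sqrt\pi}\int_0^\infty e^{-(\sqrt a+s)^2}\,ds\ge\frac{e^{-2a}}{\sqrt2}\ge e^{-2\lambda-3}.
\]
By Markov's inequality and \eqref{eq:upper},
\[
P\bigl(\lambda<\beta N/16\bigr)\le e^{\beta N/8+3}\,\E p_N\le\exp(7d-3\beta N/8)\le\exp(-\beta N/4),
\]
where the last step uses $N\ge56d/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\phi_1,\ldots,\phi_d$ be an orthonormal basis of $\spn(F)$ in $L_2(\mu)$. Then $d\le M$, and we may assume that $d\ge1$. Almost surely, each of $f_1,\ldots,f_M$ agrees at all the sample points with its expansion in this basis, so we identify functions with their expansions. Put
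\[
W=(\phi_j(X))_{j=1}^d,\qquad G=\sum_{i=1}^NW_iW_i^\top,\qquad S=\sum_{i=1}^N\zeta_iW_i,
\]
where $(W_i,\zeta_i)$ is the copy of $(W,\zeta)$ defined by $(X_i,Y_i)$.

Write $\erm-f^*=\sum_j\hat t_j\phi_j$. The vector $\hat t$ minimizes $\sum_i(\zeta_i-\inr{W_i,t})^2$, and so $G\hat t=S$. Moreover, $f^*(X)$ is an orthogonal projection of $Y$, so that $\E\zeta W=0$ and
\[
R(\erm)-R(f^*)=\|\erm-f^*\|_{L_2}^2=\|\hat t\|_2^2 .
\]

The summands of $S$ are independent and centered. By \eqref{eq:noise},
\[
\E\|S\|_2^2=N\sum_{j=1}^d\E\,\zeta^2\phi_j^2(X)\le\sigma^2MN,
\]
and thus $\|S\|_2^2\le\sigma^2MNx$ with probability at least $1-1/x$. By \eqref{eq:sb}, Lemma~\ref{lem:main} applies to $Z=W/\kappa_0$ with $\beta=\beta_0$, and thus $\lambda_{\min}(G)\ge\beta_0\kappa_0^2N/16$ with probability at least $1-\exp(-\beta_0N/4)$. When both events occur,
\[
\|\hat t\|_2^2\le\frac{\|S\|_2^2}{\lambda_{\min}(G)^2}\le\Bigl(\frac{16}{\beta_0\kappa_0^2}\Bigr)^2\frac{\sigma^2Mx}{N}. \qedhere
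\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L4}]
As in \cite{LM}, apply the Paley--Zygmund inequality $P(V\ge\E V/4)\ge\frac9{16}(\E V)^2/\E V^2$ to $V=f^2(X)$. It shows that \eqref{eq:sb} holds with $\kappa_0=1/2$ and $\beta_0=1/(2\theta_0^4)$. By the Cauchy--Schwarz inequality, \eqref{eq:noise} holds with $\theta_0\sigma$ in place of $\sigma$. The claim now follows from Theorem~\ref{thm:B}.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}

Let $g$ be a standard Gaussian vector in $\R^M$ and let $\eta$ be an independent $\{0,1\}$-valued variable with mean $2\beta_0$. Take $X=\eta g$ and $Y=0$, and let $F$ consist of the coordinate functionals. Then $\zeta=0$, so \eqref{eq:noise} holds. If $f=\inr{\cdot,t}$, then $\|f\|_{L_2}=\sqrt{2\beta_0}\|t\|_2\le\|t\|_2$, and
\[
P\bigl(|f(X)|\ge\|f\|_{L_2}/2\bigr)\ge2\beta_0P(|g_1|\ge1/2)\ge\beta_0 .
\]

Let $K$ be the number of nonzero vectors among $X_1,\ldots,X_N$. If $K<M$, some $t\ne0$ is orthogonal to the whole sample. Every function $s\inr{\cdot,t}$, $s\in\R$, is then an empirical minimizer, and its risk is $2\beta_0s^2\|t\|_2^2$. It remains to note that
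\[
P(K<M)\ge P(K=0)=(1-2\beta_0)^N\ge\exp(-4\beta_0N),
\]
and that $P(K\ge M)\le2\beta_0N/M\le1/2$ when $N\le M/(4\beta_0)$. \qed

\end{document}
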